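# Position-independent coupling of ultracold atoms to a superconducting coplanar waveguide resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the two-photon clock transition of ultracold $^{87}$Rb can be coupled to a superconducting coplanar resonator with a strength and phase that do not depend on the transverse position of the atoms. For a thin film, the reciprocal of the complex cavity field again satisfies the Meissner boundary conditions. A radio-frequency field of this shape cancels the inhomogeneity of the cavity exactly, at any distance from the chip. In a uniform bias field, this removes the inhomogeneous dephasing of cavity-driven Rabi oscillations at any cloud temperature. For the magnetic trap of an earlier experiment, our model bounds the $\pi$-pulse error by $1.4\cdot10^{-3}$ at leading order in temperature, whereas the measured damping corresponds to 4–13%. For atoms at rest, a pulsed drive gives arbitrarily uniform coupling at half the weakest bare single-photon coupling in the ensemble. In contrast, we prove that flattening the mode of any planar line forces its coupling to zero.

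## Introduction

Cold atoms keep hyperfine coherence for seconds near a superconducting chip [1], and have been proposed as a memory for microwave photons [2]. Hattermann et al. [3] coupled a trapped $^{87}$Rb cloud to a coplanar waveguide (CPW) resonator. They drove the clock transition with one microwave (MW) photon from the cavity and one radio-frequency (RF) photon. The Rabi oscillations, at 340 Hz, decayed in about 5 ms, mainly because the cavity field varies across the cloud. Later experiments with planar resonators have used Rydberg transitions [4–6], and field homogeneity remains a design constraint [7].

Several remedies are known:

- The mode can be flattened with planar [8], flip-chip [7] or three-dimensional structures [9,10]. Ref. [9] reports an rms variation of 1.5% at a single-spin coupling of 70 mHz.
- Composite and optimized pulses make classical rotations robust against a spread of couplings [11,12], although the spread remains in the Hamiltonian.
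- In optical cavities, atoms can be confined to equivalent sites [13].

The closest idea to ours is to compensate one field profile with another. This has been used against light shifts [14], and proposed for three-photon Rydberg excitation with Gaussian beams [15]. On a superconducting chip, however, profiles cannot be chosen freely, since the resonator screens and distorts every applied field.

In this article, we show that this screening can produce exactly the required profile. We first derive a sharp limit on what mode shaping can achieve in a planar line. We then construct an RF field whose product with the cavity field is constant, and give drive frequencies at which the differential AC-Zeeman shifts vanish everywhere. Finally, we treat magnetic traps and strong RF driving.

To our knowledge, this is the first scheme that makes the coupling to an inhomogeneous planar mode exactly uniform over an extended cross-section. All results are analytical and refer to the model stated below and in the Methods. We report no measurements or simulations.

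## Results

### Atoms in the near field of a planar resonator

The chip lies in the plane $z=0$, and the waveguide and bias field $B_0$ point along $y$. We treat the films as thin, perfectly screening strips and the fields as transverse and quasi-static. Outside the conductors, $B_z+iB_x$ is then a holomorphic function of $\zeta=x+iz$ [16]. We describe each transverse field by this function.

The cavity field is $f(\zeta)\cos(ky)(\hat a+\hat a^\dagger)$. The cloud sits at the antinode $y=0$, and we set $\cos ky=1$ unless stated otherwise. For a centre conductor $|x|<a$ and ground strips $b<|x|<c$, the mode has the standard conformal-mapping form [17]

$$
f(\zeta)=\frac{A}{\sqrt{Q(\zeta)}},\qquad Q=(\zeta^2-a^2)(\zeta^2-b^2)(\zeta^2-c^2). \tag{1}
$$

Here $A$ is real, the branch cuts lie on the strips, and $\sqrt Q\sim\zeta^3$ at infinity.

One might try to flatten $f$ by choosing other electrodes. Consider any planar half-wavelength line of length $\ell$ and frequency $\omega_c$, with an arbitrary current distribution across the chip. Suppose that $f=f_0+O((\zeta-\zeta_0)^n)$ around a point $\zeta_0$ at height $d$. Then

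$$
|f_0|^2\le\frac{\mu_0\hbar\omega_c}{4\pi\ell d^2\,n(n+1)}, \tag{2}
$$

and a suitable sheet current attains equality (Supplementary section S1). Likewise, a relative variation of at most $\epsilon$ on a fixed disc forces $|f_0|=O(1/\ln(1/\epsilon))$. The coupling of a planar line therefore vanishes as its mode becomes perfectly uniform.

### A reciprocal radio-frequency field

The transition $|1,-1\rangle\to|2,1\rangle$ absorbs two $\sigma^+$ photons. For an RF field $h(\zeta)\cos\nu t$, its amplitude is proportional to $(fh)^*$. Only this product has to be uniform, so we choose

$$
h(\zeta)=C\sqrt{Q(\zeta)},\qquad f(\zeta)h(\zeta)=AC, \tag{3}
$$

with $C$ real. The Meissner condition $B_z=0$ requires the complex field to be imaginary on the strips. Since $f$ is imaginary there, so is its reciprocal.

*The field (3) is generated exactly by in-phase currents: one net current on each strip, together with an applied quadrupole and octupole field*

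$$
h_{\rm ext}=C\left[\zeta^3-\tfrac12(a^2+b^2+c^2)\,\zeta\right]. \tag{4}
$$

*Up to a constant factor, it is the only profile for which $|fh|$ is constant on an open region.* The proof is given in section S2. The superconductor itself distributes the currents in the required way. The RF current density vanishes at all six film edges, where the MW current density diverges.

The applied field can be replaced by wires on the chip. Place $2n-2$ thin wires at distinct positions $p_j$ with $|p_j|>c$, and assume that they carry no MW current. Define

$$
\Pi=\prod_j(\zeta-p_j),\qquad Z=[(\zeta-\zeta_0)(\zeta-\zeta_0^*)]^n .
$$

Polynomial division gives $Q\Pi=NZ+Y$ with $\deg Y<2n$. Then

$$
h=\frac{C\,Y}{\Pi\sqrt Q},\qquad fh=AC\left(1-\frac{NZ}{Q\Pi}\right). \tag{5}
$$

This field is produced by real strip and wire currents that sum to zero. It makes the coupling flat up to $O((\zeta-\zeta_0)^n)$ without changing the cavity mode.

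As an example, we take the conductor widths, cloud size and height $d=20\,\mu$m of Ref. [3] (see Methods). At leading order in the cloud size, the complex MW field varies by 23% rms. Four wires ($n=3$) reduce the variation of $fh$ to 0.27%. The vacuum field stays at 0.20 nT, whereas Eq. (2) allows at most 0.10 nT for a mode that is itself flat to this order.

### Cavity-driven Rabi oscillations without inhomogeneous dephasing

Uniform coupling is not sufficient, because the AC-Zeeman shifts scale as $|f|^2$ and $|h|^2$. Let $\gamma=\mu_B/2\hbar$, $\omega_L=\gamma B_0$ and $u=\nu/\omega_L$. We drive the cavity to a classical amplitude $\beta f$ at the frequency $\omega_{\rm HF}-\nu$, where $\omega_{\rm HF}$ is the hyperfine splitting.

Eliminating the six other ground states at second order gives the Rabi frequency and the differential shift (section S3):

$$
\Omega=\frac{\sqrt3}{2}\,\frac{\gamma^2\beta\,\nu}{\omega_L^2-\nu^2}\,(fh)^*, \tag{6}
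$$

$$
\delta=-\frac{\gamma^2\beta^2|f|^2}{4\omega_L}\Lambda(u),\qquad
\Lambda(u)=\frac{u\,(7-5u)}{(3-u)(1-u^2)}. \tag{7}
$$

The RF field is linearly polarized at every point and shifts both clock states equally. Equation (7) is a factorized form of the dressing shift of Sárkány et al. [18], who also identified detunings at which the clock frequency is insensitive to MW power.

There are two simple ways to obtain $\delta=0$ everywhere:

- Use a single MW tone with $\nu=\tfrac75\omega_L$.
- For any $u>3$, use two tones at $\omega_{\rm HF}\mp\nu$. Choose amplitudes $\beta_\pm$ of opposite sign with $\beta_+^2\Lambda(u)+\beta_-^2\Lambda(-u)=0$, which is possible because $\Lambda(u)<0<\Lambda(-u)$. Equation (6) then holds with $\beta=\beta_+-\beta_-$.

With either choice and the field (3), atoms in a uniform bias field and a state-independent trap have the effective Hamiltonian

$$
H=\sum_j\left[\frac{\mathbf p_j^2}{2m}+U(\mathbf r_j)\right]+\frac{\hbar\Omega_0}{2}\sum_j\sigma_x^{(j)} . \tag{8}
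$$

Here $\Omega_0$ is constant and $U$ includes the common level shifts. The two terms commute. *The transfer probability is therefore $\sin^2(\Omega_0t/2)$ for every motional state, whatever the temperature, transverse size or height of the cloud.* Optical traps near such chips have been designed [7], and the differential light shift of this transition can be strongly reduced [19].

The cancellation also holds for a quantized mode at $\omega_c=\omega_{\rm HF}-\nu$. Replacing $\beta$ by $2\hat a$ gives the Tavis–Cummings interaction $\hbar G\,\hat a\sum_j\sigma_+^{(j)}+{\rm h.c.}$, with the same $G$ for every atom. The cavity thus couples to the symmetric collective excitation, which is unchanged when the atoms move.

### Magnetically trapped clouds

In an Ioffe–Pritchard trap, the local field is tilted away from $y$ by an angle $\theta$, with azimuth $\varphi$. Write $q=\sin^2(\theta/2)$ and $\alpha=\arg f$. The product in Eq. (6) is then replaced by (section S4)

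$$
fh\to AC\left[(1-q)^2-2q(1-q)e^{2i\varphi}\cos2\alpha+q^2e^{4i\varphi}\right]. \tag{9}
$$

Moving atoms also acquire a geometric detuning $4q\dot\varphi$. The resonator enters Eq. (9) only through the bounded factor $\cos2\alpha$. The remaining error is controlled by $\vartheta=k_BT_{\rm at}/\hbar\omega_L$, where $T_{\rm at}$ is the cloud temperature.

Consider first the two-tone drive in the limit $\nu\gg\omega_L$. For any stationary classical motion, the mean fidelity $\mathcal F$ with an ideal Rabi rotation satisfies

$$
1-\mathcal F\le\tfrac14(\Gamma t)^2, \tag{10}
$$

with $\Gamma$ given by Eq. (S5). For a thermal cloud in a harmonic trap, at leading order in $\vartheta$,

$$
\Gamma=\vartheta\sqrt{(1+\sqrt2)^2\Omega_0^2+\omega_x^2+\omega_z^2}. \tag{11}
$$

Neither the electrode widths nor the distance from the chip appears in this bound.

The temperature, trap and Rabi frequency of Ref. [3] give $\Gamma=51\,{\rm s}^{-1}$. The $\pi$-pulse error is then at most $1.4\cdot10^{-3}$, and the contrast stays above $1/e$ for at least 22 ms. The measured damping time of 5 ms corresponds to a $\pi$-pulse error of 4% for a Gaussian envelope, or 13% for an exponential one.

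Equation (10) makes no use of motional averaging. For collisionless harmonic orbits, dephasing at first order in temperature can be removed altogether. We use a single Raman tone, cancel its shift with a second, non-resonant tone, and choose

$$
\nu=\sqrt3\,\omega_L,\qquad \cos2\alpha(\zeta_0)=0,\qquad \omega_y=k\sqrt{\hbar\omega_L/m}. \tag{12}
$$

The first condition balances the tilt against the change of the intermediate-state detunings. The second centres the trap where the MW field is at $45^\circ$ to the chip. The third balances the axial curvature of the trap against that of the standing wave, and gives $\omega_y=2\pi\cdot5.4$ Hz.

Away from the low-order motional resonances listed in section S4, an orbit of small energy $E$ then has a spin propagator $\mathcal U$ with

$$
\left\|\mathcal U(t)-e^{-i\Omega_0t\sigma_x/2}\right\|\le C_1E+C_2E^2t, \tag{13}
$$

where $C_1$ and $C_2$ are independent of $E$ and $t$. Without compensation, the orbit-averaged Rabi frequency generically shifts in proportion to $E$. The dephasing time thus improves from order $T_{\rm at}^{-1}$ to at least order $T_{\rm at}^{-2}$. The four-wire field (5) is sufficient for this result.

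### Uniform coupling at strong driving

A weak RF field gives a coupling $G$ far below the bare coupling $g=\gamma|f|/\sqrt2$ of the transition $|1,-1\rangle\to|2,0\rangle$. A strong sinusoidal drive makes the response nonlinear in $h$ and spoils the cancellation. Linearity can be restored by shaping the waveform while keeping the spatial profile (3).

Consider atoms at rest in a uniform bias field, anywhere in a compact region above the chip. Let $g_{\min}$ be the smallest value of $g$ in this region. For every $0<x_0<\pi/2$ and every integer $M\ge1$, section S5 constructs a pulse train of period $2\pi/\nu$. In the fast-drive limit, its clock-state coupling obeys

$$
\left|\frac{G(\zeta)}{G_0}-1\right|\le7\sin^{2M}x_0,\qquad
|G_0|\ge\frac{4\sqrt6}{3\pi^2}\,x_0\,g_{\min}, \tag{14}
$$

with $G_0$ independent of position.

The second bound approaches $0.52\,g_{\min}$ as $x_0\to\pi/2$. *The inhomogeneity can therefore be made arbitrarily small while the coupling stays above $g_{\min}/2$.* By section S1, no flattening of a planar mode keeps a finite coupling in this limit. Moreover, no RF control can give a uniform coupling above $2\sqrt2\,g_{\min}$, so the construction is within a factor of six of optimal.

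### Discussion

The main cost of the scheme is RF hardware. The strips need separate low-frequency feeds, for example at voltage nodes [20], in place of the inductive shunts of Ref. [3]. For $\Omega_0=2\pi\cdot340$ Hz and $u=7/5$, equal MW and RF amplitudes at the atoms are $3.5\,\mu$T. In the four-wire example, which we have not optimized, the largest wire current is then 0.16 A. The individual fields largely cancel at the cloud, so the current ratios must be set accurately.

Several effects lie outside the model. The following values are estimates for the same operating point:

- Higher orders in the drives have relative size $(\gamma|h|/(\nu-\omega_L))^2<10^{-3}$.
- The axial standing wave varies by $2.5\cdot10^{-4}$ rms over the cloud of Ref. [3], if that cloud is placed at an antinode.
- Corrections to the RF shift from the nuclear moment and the quadratic Zeeman effect are of order 1 Hz, as are collisional shifts.

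Finite film thickness and penetration depth modify both $f$ and $h$. Both stay holomorphic, so their Taylor coefficients can still be matched by adjusting currents, but this requires a field calculation or calibration for the actual device.

The scheme does not raise the bare coupling at a given position or reduce cavity loss. It does allow a cloud to be brought close to narrow electrodes, where the coupling is large, without the usual loss of homogeneity.

## Conclusion

We have shown that an ideal coplanar resonator supports an RF field equal to the reciprocal of its own mode. Together with suitable drive frequencies, this field makes the clock-state coupling independent of transverse position. It removes the dephasing mechanism identified in Ref. [3], for classical and quantized cavity fields, and avoids a sharp limit that applies to mode shaping in planar lines. An experimental test remains to be done.

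## Methods

### Atomic model

We keep all eight ground states, take $g_J=2$, and neglect the nuclear moment and the quadratic Zeeman effect. Let $P_F$ project onto the hyperfine level $F$, and define $\mathbf K=\mathbf F(P_2-P_1)$. Static and RF fields act through $\hbar\gamma\,\mathbf B\cdot\mathbf K$. The MW field acts through $4\hbar\gamma\,\mathbf B\cdot\mathbf S$, where $\mathbf S$ is the electron spin.

We apply the rotating-wave approximation at the hyperfine frequency only. Equations (6)–(13) refer to the second-order effective Hamiltonian, while Eq. (14) holds to all orders in the RF amplitude. In magnetic traps, the spin follows the static field adiabatically and the motion is classical. Gravitational sag and spin-dependent collisions are neglected.

### Numerical values

From Ref. [3] we take $T_{\rm at}=800$ nK, $B_0=0.323$ mT, $(\omega_x,\omega_y,\omega_z)=2\pi\cdot(400,25,600)$ Hz, $2\ell=2\pi/k=18.7$ mm and a zero-point current of 33.5 nA. These give $\omega_L=2\pi\cdot2.26$ MHz, $\vartheta=7.4\cdot10^{-3}$ and rms cloud widths $s_x=3.48\,\mu$m and $s_z=2.32\,\mu$m.

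Lengths below are in micrometres. We use $(a,b,c)=(15,31,81)$, a symmetric version of that chip with its 50 µm ground strip on both sides. The point $\zeta_0=15+20i$ lies within 0.2 µm of the $45^\circ$ condition in Eq. (12). There $|\sqrt Q|=7.92\cdot10^4$ and $|f'/f|=0.0554$, which gives the 23% variation. The centre current is $(2A/\mu_0)\int_{-a}^a|Q|^{-1/2}dx$, and the integral is $1.35\cdot10^{-3}$. Hence $|f(\zeta_0)|=0.20$ nT.

For wires at $\pm100$ and $\pm140$, polynomial division gives

$$
N=\zeta^4+90\zeta^3-33822\,\zeta^2-3316230\,\zeta+299279346 .
$$

With $|N(\zeta_0)|=2.68\cdot10^8$ and $|(Q\Pi)(\zeta_0)|=1.26\cdot10^{18}$, we obtain $|fh/AC-1|\simeq(|\zeta-\zeta_0|/41.9)^3$. The Gaussian moment

$$
\langle|\zeta-\zeta_0|^6\rangle=15(s_x^6+s_z^6)+9s_x^2s_z^2(s_x^2+s_z^2)\approx198^2
$$

then gives 0.27%. The largest residue of $h$ is at $p=-100$ and corresponds to 46 mA per microtesla at the atoms.

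# Supplementary Materials

## S1. Limit on flattening a planar mode

We use Bergman's minimum-integral method [21]. The field of a planar current has equal energy above and below the chip. The vacuum magnetic energy is at most $\hbar\omega_c/4$, and $\int\cos^2ky\,dy=\ell/2$. Hence

$$
\int_{z>0}|f|^2\,dx\,dz\le\frac{\mu_0\hbar\omega_c}{2\ell}. \tag{S1}
$$

The map $w=(\zeta-\zeta_0)/(\zeta-\zeta_0^*)$ takes the upper half-plane to the unit disc, with $dw/d\zeta=(1-w)^2/(2id)$. Write $f=(1-w)^2\sum_{j\ge0}a_jw^j$. Changing variables and using the orthogonality of the powers of $w$ gives

$$
\int_{z>0}|f|^2\,dx\,dz=4\pi d^2\sum_{j\ge0}\frac{|a_j|^2}{j+1}. \tag{S2}
$$

Since $(1-w)^{-2}=\sum_j(j+1)w^j$, flatness to order $n$ means $a_j=(j+1)f_0$ for $j<n$. The sum is thus at least $|f_0|^2n(n+1)/2$, which proves Eq. (2).

Equality holds for $a_j=0$ at $j\ge n$ and negligible kinetic inductance. This $f$ is smooth on the real axis and decays as $\zeta^{-2}$. It is therefore the field of a sheet current with zero net current.

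Suppose instead that $|f/f_0-1|\le\epsilon$ for $|w|\le\rho<1$. Cauchy's estimate gives

$$
|a_j-(j+1)f_0|\le\epsilon\,|f_0|\,(1-\rho)^{-2}\rho^{-j}.
$$

If $\epsilon\le(1-\rho)^2\rho^{n-1}/2$, then $|a_j|\ge(j+1)|f_0|/2$ for $j<n$. Equation (2) then holds with an extra factor of four. The largest admissible $n$ grows as $\ln(1/\epsilon)/\ln(1/\rho)$, which gives the logarithmic bound.

Equation (2) also applies if only the modulus of a nonzero coupling $c_1f+c_2f^*$ is flat to order $n$, with $c_1,c_2$ constant. A first non-constant Taylor term $t_j(\zeta-\zeta_0)^j$ of $f$ changes this modulus by ${\rm Re}[\lambda t_j(\zeta-\zeta_0)^j]$. Here $\lambda\ne0$, because rescaling $f$ rescales the modulus. Hence $j\ge n$.

## S2. Currents that generate the reciprocal field

We count currents along $-y$. A wire at $p$ then produces the field $\mu_0I/[2\pi(\zeta-p)]$. A sheet current $J(x)$ produces a field with imaginary part $-\mu_0J/2$ just above the film. As usual, we allow at most inverse-square-root singularities at the edges.

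**Uniqueness.** The external sources and the three net strip currents determine the field. To see this, let $D$ be the difference of two solutions. It is imaginary on the strips, real on the rest of the axis, and $O(1/\zeta)$ at infinity.

We have $Q<0$ on the strips and $Q>0$ elsewhere on the axis. Thus $D\sqrt Q$ is real and locally bounded on the whole axis. By reflection and Liouville's theorem, it is a real polynomial of degree at most two. Zero net current forces this polynomial to have a root on each of the three strips, so $D=0$.

The same representation gives Eq. (1). Mirror symmetry removes the linear term of the polynomial, and zero total current removes the quadratic term.

**Exact reciprocal.** Expansion at infinity gives $C\sqrt Q=h_{\rm ext}+O(1/\zeta)$. The difference $C\sqrt Q-h_{\rm ext}$ is bounded and holomorphic off the strips. By Cauchy's formula, it is the field of the real sheet current

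$$
J(x)=-\frac{2C}{\mu_0}\,{\rm Im}\sqrt{Q(x+i0)} . \tag{S3}
$$

The total field has $B_z=0$ on the strips. By uniqueness, applying $h_{\rm ext}$ and feeding each strip with the integral of Eq. (S3) produces exactly this field.

The applied field can be made with finite currents. A winding with current density $J_n\cos n\psi$ on the circle $\zeta=Re^{i\psi}$, with $R>c$, produces $-(\mu_0J_n/2)(\zeta/R)^{n-1}$ inside it. Windings with $n=2$ and $n=4$ give Eq. (4) throughout this cylinder, whose radius is arbitrary.

Finally, if $|fh|$ is constant on an open set, the open mapping and identity theorems make $fh$ constant.

**On-chip wires.** The polynomials $Q$, $\Pi$ and $Z$ are real, so $Y$ is real. The field (5) is therefore imaginary on the strips and real elsewhere on the axis. It has admissible edge singularities and at most simple poles at the $p_j$. Its real residues give the wire currents

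$$
I_j=\frac{2\pi C}{\mu_0}\,\frac{Y(p_j)}{\Pi'(p_j)\sqrt{Q(p_j)}} .
$$

The strip currents are the integrals of $-(2/\mu_0)\,{\rm Im}\,h(x+i0)$. Since $\deg Y\le2n-1$ and $\deg\Pi=2n-2$, we have $h=O(\zeta^{-2})$. No external field is needed, and the total current vanishes. Uniqueness again shows that these currents produce $h$.

## S3. Two-photon coupling and level shifts

The MW spectrum of RF-dressed $^{87}$Rb is described in Ref. [22]. Here we need only the second-order terms, and we set $\hbar=1$.

With $S_\pm=S_z\pm iS_x$, we have $\mathbf f\cdot\mathbf S=(f^*S_++fS_-)/2$, where $\mathbf f$ is the vector represented by $f$. Phases can be chosen such that

$$
\langle2,m+1|S_+|1,m\rangle=\tfrac14\sqrt{(m+2)(m+3)} .
$$

The moduli of the $S_-$ elements follow by $m\to-m$, and $|\langle2,m|S_y|1,m\rangle|=\sqrt{4-m^2}/4$.

In the frame rotating at $\omega_{\rm HF}$, both clock states have energy $\omega_L$. The perturbation is

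$$
\left[\gamma\beta e^{i\nu t}P_2(f^*S_++fS_-)P_1+{\rm h.c.}\right]
+\frac\gamma4(h^*K_++hK_-)(e^{i\nu t}+e^{-i\nu t}).
$$

**Coupling.** The two paths, through $|2,0\rangle$ and $|1,0\rangle$, give

$$
\frac\Omega2=\frac{\gamma^2\beta(fh)^*}{4}\,\frac{\sqrt{12}}4
\left[\frac1{\omega_L-\nu}-\frac1{\omega_L+\nu}\right].
$$

The minus sign arises because $\mathbf K=-\mathbf F$ for $F=1$. This is Eq. (6).

**MW shift.** The state $|2,1\rangle$ couples to $|1,0\rangle$, while $|1,-1\rangle$ couples to $|2,0\rangle$ and $|2,-2\rangle$. The difference of their shifts is

$$
\delta=\frac{\gamma^2\beta^2|f|^2}{8}
\left[\frac3{\omega_L+\nu}-\frac1{\omega_L-\nu}-\frac6{3\omega_L-\nu}\right],
$$

which factorizes to Eq. (7). A MW component $f_\pi$ along the static field adds

$$
\delta_\pi=-\frac32\,\frac{\gamma^2\beta^2f_\pi^2\,\nu}{4\omega_L^2-\nu^2}. \tag{S4}
$$

For a quantized mode at $u=7/5$, the differential shift proportional to $\hat a^\dagger\hat a$ cancels in the same way. A vacuum shift of order $g^2/\omega_L$ remains, which is below $2\pi\cdot10^{-6}$ Hz for our example.

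**RF shift.** A state with $K_y$ eigenvalue $\kappa$ shifts by $\kappa\gamma^2|h|^2\omega_L/[4(\omega_L^2-\nu^2)]$. Both clock states have $\kappa=1$, so their shifts agree.

## S4. Rabi oscillations in a magnetic trap

**Tilted axis.** Take the smallest rotation that carries $y$ into the local field direction. The component of $\mathbf f$ along the azimuth $\varphi$ is reduced by $\cos\theta$, and the orthogonal component is unchanged. The local transverse field is thus

$$
\tilde f=(1-q)f-qe^{2i\varphi}f^*,
$$

and likewise for $h$. Multiplying the two and using $f^*h+fh^*=2AC\cos2\alpha$ gives Eq. (9).

In this frame, a state $m_F$ has the geometric energy $m_F(1-\cos\theta)\dot\varphi$. The difference between the clock states is $4q\dot\varphi$.

**Bound for stationary motion.** Let $\nu/\omega_L\to\infty$ at fixed $\Omega_0$ and fixed ratio of MW to RF amplitude. The prefactor in Eq. (6) becomes independent of the local Larmor frequency. The leading terms of Eqs. (7) and (S4) are odd in $\nu$, and $\beta_+^2/\beta_-^2=1+O(\omega_L/\nu)$. The total differential MW shift is therefore $O(\Omega_0\omega_L/\nu)$ and vanishes in the limit.

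Set $v=1-\cos\theta=2q$ and $\bar\Omega=\Omega_0\langle(1-q)^2\rangle$. The last two terms in the bracket of Eq. (9) have total modulus at most $2q(1-q)+q^2\le v$. The first term, $(1-v/2)^2$, is a 1-Lipschitz function of $v$, so its variance is at most that of $v$. The triangle inequality gives

$$
\left\langle|\Omega-\bar\Omega|^2+\delta^2\right\rangle\le
\Gamma^2:=\Omega_0^2\left(\sqrt{{\rm Var}\,v}+\sqrt{\langle v^2\rangle}\right)^2+\left\langle(2v\dot\varphi)^2\right\rangle . \tag{S5}
$$

Let $\bar\psi$ evolve under $\bar\Omega\sigma_x/2$ from the same initial state as $\psi$. Along each trajectory, Duhamel's formula gives

$$
\|\psi(t)-\bar\psi(t)\|\le\frac12\int_0^t\sqrt{|\Omega-\bar\Omega|^2+\delta^2}\;dt' .
$$

The infidelity is at most the square of this norm. The Cauchy–Schwarz inequality and stationarity then yield Eq. (10). The contrast $2\mathcal F-1$ is at least $1/e$ for $t\le1.12/\Gamma$.

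In a harmonic trap, $X=(x-\langle x\rangle)/s_x$ and $W=(z-d)/s_z$ are independent standard normal variables. At leading order,

$$
v=\tfrac12\vartheta(X^2+W^2),\qquad 2v\dot\varphi=\pm\vartheta(X\dot W-W\dot X).
$$

Hence ${\rm Var}\,v=\vartheta^2$, $\langle v^2\rangle=2\vartheta^2$ and $\langle(2v\dot\varphi)^2\rangle=\vartheta^2(\omega_x^2+\omega_z^2)$. This gives Eq. (11).

**Harmonic orbits.** Now impose Eq. (12), and let $r$ denote the amplitude of the orbit, so that $r^2=O(E)$. Since $\Lambda(\sqrt3)>0>\Lambda(-1/2)$, a tone at $\omega_{\rm HF}+\omega_L/2$ can cancel the shift (7) at the central Larmor frequency. Both shifts have the same profile $|f|^2$. The remaining detuning, including the geometric term, is therefore $O(r^2)$.

The relative change of the local Larmor frequency is $v+m\omega_y^2y^2/(2\hbar\omega_L)+O(r^3)$. From Eq. (6), $\partial\ln|\Omega|/\partial\ln\omega_L=2/(u^2-1)=1$. The term containing $\cos2\alpha$ in Eq. (9) is $O(r^3)$. Including the standing wave, we find

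$$
\frac{\Omega}{\Omega_0}=1-v+\left(v+\frac{m\omega_y^2y^2}{2\hbar\omega_L}\right)-\frac{k^2y^2}{2}+O(r^3)=1+O(r^3).
$$

The wire field (5) with $n=3$ changes only the $O(r^3)$ terms.

In the interaction picture of $\Omega_0\sigma_x/2$, write the perturbation as $H_1+H_2$. Here $H_1=O(E)$ contains the terms of degree two and three in the coordinates and velocities, and $H_2=O(E^2)$. The $\sigma_x$ part of $H_1$ is purely cubic, and its other parts carry factors $e^{\pm i\Omega_0t}$.

Assume that no signed sum of three trap frequencies vanishes, and that no signed sum of two or three equals $\Omega_0$, with repetitions allowed. This holds for trap frequencies of 400, 600 and 5.4 Hz and a Rabi frequency of 340 Hz. Then $H_1$ has no static Fourier component, so $L(t)=\int_0^tH_1\,dt'=O(E)$ uniformly in $t$. Integration by parts gives

$$
\mathcal U_I(t)-1=-iL(t)\,\mathcal U_I(t)+\int_0^t\left[L(H_1+H_2)-iH_2\right]\mathcal U_I\,dt' .
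$$

Taking norms proves Eq. (13).

## S5. Waveform for strong driving

We use average-Hamiltonian theory [23]. Designing the response as a function of drive amplitude is an idea from ensemble control [24].

**Averaging.** Let the RF field be $\dot\chi(t)\,\mathbf h/\gamma$. With the cavity at $\omega_{\rm HF}-\nu$, one atom has the Hamiltonian

$$
H=\omega_LK_y+\dot\chi\,\mathbf h\cdot\mathbf K+\left(e^{i\nu t}\hat aV+{\rm h.c.}\right),\qquad
V=4\gamma P_2\,\mathbf f\cdot\mathbf S\,P_1 .
$$

The matrix elements of section S3 give $\|V\|=2\gamma|f|=2\sqrt2\,g$. RF control only conjugates $V$ by unitaries, and averaging cannot increase its norm. This proves the upper bound $2\sqrt2\,g_{\min}$.

Decompose $V=\sum_{n=-3}^3V_n$, where $[\mathbf h\cdot\mathbf K,V_n]=n|h|V_n$. The integer $n$ is the sum of the spin projections along $\mathbf h$ in the two hyperfine levels. In the frame $e^{-i\chi\mathbf h\cdot\mathbf K}$, the operator $V$ becomes $\sum_ne^{in\chi|h|}V_n$.

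Choose $\chi$ with the symmetries of $\sin\nu t$, namely $\chi(t+\pi/\nu)=-\chi(t)$ and $\chi(\pi/\nu-t)=\chi(t)$. As $\nu\to\infty$ at fixed excitation number, the evolution converges to that of the period average. The averaged coupling operator is

$$
\bar V=-\sum_n\mathcal R(n|h|)\,V_n,\qquad
\mathcal R(s)=\left\langle\sin\nu t\,\sin(\chi(t)s)\right\rangle_t . \tag{S6}
$$

If $\mathcal R(s)=\eta s$ for $|s|\le3|h|_{\max}$, then $\bar V=-\eta[\mathbf h\cdot\mathbf K,V]$. Its clock-state element is

$$
G_0=-\eta\gamma(fh)^*\left(\sqrt6\,\frac{\sqrt2}4+\frac{\sqrt6}4\,\sqrt2\right)=-\sqrt3\,\eta\gamma AC, \tag{S7}
$$

which is uniform. It remains to make $\mathcal R$ nearly linear.

**Construction.** Write $\arcsin\xi=\sum_{j\ge0}c_j\xi^{2j+1}$. The coefficients are positive and decreasing, with $c_0=1$ and $\sum_jc_j=\pi/2$. Define

$$
p_M(x)=\sum_{j<M}c_j\sin^{2j+1}x=\sum_{l<M}d_l\sin[(2l+1)x].
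$$

The moduli of the Fourier sine coefficients of each odd power of $\sin x$ sum to one, and the first coefficient is positive. Therefore $\Sigma:=\sum_l|d_l|\le\pi/2$ and $d_0\ge1$. Since $c_{j+M}\le c_j$,

$$
|p_M(x)-x|\le|x|\sin^{2M}x_0\qquad\text{for }|x|\le x_0. \tag{S8}
$$

Set $\chi_0=x_0/(3|h|_{\max})$. Divide $0<\nu t<\pi/2$ into consecutive intervals $l=0,\dots,M-1$, such that $\int\sin\nu t\,d(\nu t)=|d_l|/\Sigma$ on interval $l$. On that interval, let $\chi={\rm sgn}(d_l)(2l+1)\chi_0$. Extend $\chi$ by the symmetries above. Each jump of $\chi$ is a short RF pulse. Then

$$
\mathcal R(s)=\frac{2}{\pi\Sigma}\,p_M(\chi_0s),\qquad
\eta=\frac{2\chi_0}{\pi\Sigma}\ge\frac{4\chi_0}{\pi^2}.
$$

**Strength and error.** Because $|AC|=|f|_{\min}|h|_{\max}$, Eq. (S7) gives the lower bound in Eq. (14).

Let $v_n=\langle2,1|V_n|1,-1\rangle$. These are the Fourier coefficients of a matrix element of the rotated $V$, so Parseval's identity gives $\sum_n|v_n|^2\le\|V\|^2$. Using Eq. (S8), $\sum_nn^2=28$ and the Cauchy–Schwarz inequality, we obtain

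$$
|G-G_0|\le\eta|h|\sqrt{28}\;2\gamma|f|\,\sin^{2M}x_0=\sqrt{112/3}\;|G_0|\sin^{2M}x_0 .
$$

Since $\sqrt{112/3}<7$, this is the error bound in Eq. (14).

**Other levels.** The bias term averages to $\omega_L\langle\cos(\chi|h|)\rangle_tK_y$, so the two clock states remain degenerate at every position.

The value $|\chi|=\chi_0$ is used where $|\sin\nu t|$ is smallest. It therefore occupies a fraction of the period of at least $d_0/\Sigma\ge2/\pi$. Since $\chi_0|h|<\pi/6$,

$$
\langle\cos(\chi|h|)\rangle_t\ge\frac2\pi\left(1+\frac{\sqrt3}2\right)-1>0.18 .
$$

All other transitions out of the clock states are thus detuned by more than $0.18\,\omega_L$. They are negligible when the collective coupling is small compared with this detuning.
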